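\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Diameter thresholds of random Cayley graphs]{A Short Proof of the Diameter Thresholds for Random Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Form a Cayley graph of a group of order $N$ by taking each element as a generator independently with probability $p$. Christofides, Markstr\"om and Savvidou proved that, with high probability, its diameter is at most $d$ when $p^dN^{d-1}\geqslant(1+\varepsilon)d!\log N$ and greater than $d$ when $p^dN^{d-1}\leqslant(1-\varepsilon)2^{-d}\log N$, for $d$ up to about $\sqrt{\log N/(2\log\log N)}$.

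We give a short proof of this theorem. The first bound follows from Markov's inequality when the generators are revealed one at a time. The second follows from a single variance estimate, obtained from the Efron--Stein and Harris inequalities. The proof works in the larger range $d=o(\log N/\log\log N)$, where we also recover the examples showing that both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of order $N$ and let $S\subseteq G$. The Cayley graph $\Gamma(G;S)$ is the graph on $G$ in which distinct elements $g,h$ are adjacent when $g^{-1}h\in S\cup S^{-1}$. It is vertex-transitive, so its diameter is at most $d$ exactly when every element of $G$ is a product of at most $d$ factors from $S\cup S^{-1}$. We write $\Gamma\in\mathcal G(G,p)$ for the random Cayley graph obtained when $S$ contains each element of $G$ independently with probability $p$.

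The thresholds for diameter $2$ in this model were found by Christofides and Markstr\"om~\cite{CM1,CM2}, who showed that they depend on the structure of the group. Related covering problems were studied by Yadin~\cite{Yadin} for products of two random subsets of a group, and by Godbole, Lim, Lyzinski and Triantafillou~\cite{GLLT} for random additive bases. For the model with a prescribed number of generators, see Hermon and Olesker-Taylor~\cite{HOT}. Christofides, Markstr\"om and Savvidou~\cite{CMS} determined the extreme values of the threshold for diameter $d$ whenever
\begin{equation}\label{eq:old}
2\leqslant d\leqslant(1-\gamma)\sqrt{\frac{\log N}{2\log\log N}},
\end{equation}
where $\gamma\in(0,1)$ is fixed. Zhi~\cite{Zhi} then described the critical window for fixed $d$ and abelian groups of odd order, using related hypergraph estimates and Janson's inequality. Our purpose is to give a simpler proof of the results of~\cite{CMS}.

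Throughout the paper we fix $\varepsilon\in(0,1)$ and a function
\[ d_N=o\left(\frac{\log N}{\log\log N}\right), \]
for example the right-hand side of~\eqref{eq:old}. In every statement $G$ has order $N$, the integer $d$ satisfies $2\leqslant d\leqslant d_N$, and $\Gamma\in\mathcal G(G,p)$. All asymptotic statements, including ``with high probability'', refer to $N\to\infty$ and are uniform in $G$ and $d$. The main result consists of the following two bounds.

\begin{theorem}\label{T:upper}
For any group $G$, if $p^dN^{d-1}\geqslant(1+\varepsilon)\,d!\log N$, then with high probability $\Gamma$ has diameter at most $d$.
\end{theorem}

\begin{theorem}\label{T:lower}
For any group $G$, if $p^dN^{d-1}\leqslant(1-\varepsilon)\,2^{-d}\log N$, then with high probability $\Gamma$ has diameter greater than $d$.
\end{theorem}

The proof of Theorem~\ref{T:lower} gives the next two results at the same time. The second of them shows that Theorem~\ref{T:upper} is sharp.

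\begin{theorem}\label{T:abelian}
If $G$ is abelian and $p^dN^{d-1}\leqslant(1-\varepsilon)\,2^{-d}d!\log N$, then with high probability $\Gamma$ has diameter greater than $d$.
\end{theorem}

\begin{theorem}\label{T:cube}
If $G=\mathbb Z_2^r$ and $p^dN^{d-1}\leqslant(1-\varepsilon)\,d!\log N$, then with high probability $\Gamma$ has diameter greater than $d$.
\end{theorem}

For completeness we also prove that Theorems~\ref{T:abelian} and~\ref{T:lower} are sharp. Below, $\cl(x)$ denotes the size of the conjugacy class of $x$.

\begin{theorem}\label{T:cyclic}
If $G$ is cyclic and $p^dN^{d-1}\geqslant(1+\varepsilon)\,2^{-d}d!\log N$, then with high probability $\Gamma$ has diameter at most $d$.
\end{theorem}

\begin{theorem}\label{T:generic}
Fix a function $M=M(N)$ with $M/(2d_N)^{2d_N}\to\infty$. Suppose that $G$ has
\begin{itemize}
\item[(a)] at most $N^{(2+\varepsilon)/4}$ involutions,
\item[(b)] at most $N^{1/d}$ elements $x$ with $\cl(x)\leqslant M$, and
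\item[(c)] at most $N^{1/(2d)}$ involutions $x$ with $\cl(x)\leqslant M$.
\end{itemize}
If $p^dN^{d-1}\geqslant(1+\varepsilon)\,2^{-d}\log N$, then with high probability $\Gamma$ has diameter at most $d$.
\end{theorem}

In the range~\eqref{eq:old} we have $(2d_N)^{2d_N}\leqslant(\log N)^{d_N}\leqslant\exp\{\sqrt{\log N\log\log N}\}$ for large $N$, so the value $M=\exp\{2\sqrt{\log N\log\log N}\}$ used in~\cite{CMS} is allowed. Thus the six theorems contain Theorems 1.1--1.6 of that paper. As observed there, an example for Theorem~\ref{T:generic} is the group of maps $t\mapsto at+b$ of $\mathbb F_q$ with $a$ a non-zero square, where $q\equiv3\bmod4$ is prime. Its order is odd and its non-trivial classes have size at least $(q-1)/2$.

Let us explain where the simplification comes from. The proof of Theorem~\ref{T:lower} in~\cite{CMS} builds a dependency graph on $G$, which records the intersections of representations of all sizes. It finds a large independent set in this graph, proves a further intersection bound inside that set, and then uses Janson's inequality to show that its elements are unreachable almost independently in pairs. We need none of these steps. If $X$ counts the unreached elements, then the Efron--Stein and Harris inequalities bound $\Var X$ \emph{in terms of $\E X^2$ itself}:
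\[ \Var X\leqslant o(1)\,\E X^2+N^{o(1)}\,\E X. \]
So we never have to evaluate the probability that two given elements are both unreached, and strongly correlated pairs can be left in. A lower bound on $\E X$ finishes the proof.

For Theorem~\ref{T:upper}, we replace the enumeration of representations and Janson's inequality by a first moment argument. A new generator reaches $x$ with probability proportional to the number of $(d-1)$-fold products of the earlier generators. This number does not depend on $x$, so it has to be estimated only once, and Markov's inequality is enough.

Several ingredients come from earlier work. The hypergraphs of Section~3 are essentially the top layers of those in~\cite{CMS}. Discarding, by averaging, the elements with many degenerate representations is also an idea from~\cite{CMS}, and Zhi~\cite{Zhi} separates such representations from the others by Harris's inequality, as we do. Our other use of that inequality resembles the one in Boppana and Spencer's proof of Janson's inequality~\cite{BS}. Counting coincidences among random products and adding random generators one at a time are methods going back to Erd\H os and R\'enyi~\cite{ER}; see also~\cite{BE}. The Efron--Stein inequality was recently applied to a different question on random Cayley graphs, that of cutoff, by Zhu~\cite{Zhu}. Finally, Theorems~\ref{T:cyclic} and~\ref{T:generic} are proved by a shortened form of the argument in~\cite{CMS}. No result of~\cite{CMS} is assumed in our proofs.

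Section~2 lists the tools, and Section~3 contains one counting lemma. We prove Theorems~\ref{T:lower}--\ref{T:cube} in Section~4. We prove Theorem~\ref{T:upper} in Section~5, which does not depend on Sections~3 and~4. Section~6 treats the two remaining sharpness results.

\section{Main Tools}

\subsection{Probabilistic Tools}

Let $S$ contain each element of a finite set $\Omega$ independently with probability $p$. Besides the inequalities of Markov, Chebyshev and Cauchy--Schwarz, the main result needs only the following two standard facts; see~\cite[Chapter~6]{AS} and~\cite[Section~3.1]{BLM}.

\begin{theorem}[Harris's inequality]
Let $B$ be a decreasing event. Then $\Pr(A\cap B)\leqslant\Pr(A)\Pr(B)$ if $A$ is increasing, and $\Pr(A\cap B)\geqslant\Pr(A)\Pr(B)$ if $A$ is decreasing.
\end{theorem}

\begin{theorem}[Efron--Stein inequality]
For every real function $F$ on the subsets of $\Omega$,
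\[ \Var F(S)\leqslant p\sum_{g\in\Omega}\E\big[(F(S)-F(S\cup\{g\}))^2\big]. \]
\end{theorem}

In the usual statement the term for $g$ is $p(1-p)\,\E[(F(S\setminus\{g\})-F(S\cup\{g\}))^2]$. This equals our term, because $F(S)-F(S\cup\{g\})$ vanishes when $g\in S$.

The next inequality~\cite[Chapter~8]{AS} is used only for the examples in Section~6.

\begin{theorem}[Janson's inequality]
If $H$ is a family of $d$-subsets of $\Omega$, then the probability that $S$ contains no member of $H$ is at most $\exp\{-p^d|H|+\Delta/2\}$. Here $\Delta=\sum p^{|e\cup f|}$, summed over the ordered pairs of distinct intersecting $e,f\in H$.
\end{theorem}

\subsection{Group Theoretic Tools}

The following lemma is needed only for Theorem~\ref{T:generic}. Part~(b) was proved in~\cite{CM1} using characters. The counting proof below is a variant of the argument of Brauer and Fowler~\cite{BF} for involutions.

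\begin{lemma}\label{L:group}
Let $g$ be a uniformly random element of $G$ and put $\kappa=\E[1/\cl(g)]$. For all $a,b\in G$,
\[ \textup{(a)}\ \ \Pr(g^{-1}ag=b)\leqslant1/\cl(a),\qquad\textup{(b)}\ \ \Pr(g^2=b)\leqslant\sqrt\kappa. \]
\end{lemma}

\begin{proof}
Part (a) holds because $g^{-1}ag$ is uniform on the class of $a$. If $y^2=z^2=b$, then $w=yz^{-1}$ satisfies $y^{-1}wy=w^{-1}$. The pair $(y,w)$ determines $(y,z)$, and by~(a) there are at most $\sum_wN/\cl(w)=\kappa N^2$ such pairs. So $b$ has at most $\sqrt\kappa\,N$ square roots.
\end{proof}

\subsection{The Size of the Parameters}

Adding generators cannot increase the diameter, so in each theorem we may assume that the condition on $p$ holds with equality. We take $N$ large and write $k=pN$ for the expected size of $S$. In all cases $2^{-d}N\leqslant k^d\leqslant2\,d!\,N\log N$, and in particular $k\geqslant N^{1/d}/2$. Since $d=o(\log N/\log\log N)$, it follows that
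\begin{equation}\label{eq:sizes}
2^dd!\leqslant(\log N)^d=N^{o(1)},\qquad p^d\leqslant N^{-1+o(1)},\qquad \frac{k}{(\log N)^C}\to\infty\ \text{ for every fixed }C.
\end{equation}

\section{The hypergraphs of representations}

By a \emph{signed product} of $g_1,\ldots,g_d\in G$ we mean an element $g_{\pi(1)}^{\pm1}\cdots g_{\pi(d)}^{\pm1}$, where $\pi$ is a permutation. Each choice of $\pi$ and of the signs defines a map $G^d\to G$. The number of distinct maps is at most $m$, where we take
\[
m=\begin{cases}
2^dd!&\text{for Theorems~\ref{T:lower} and~\ref{T:generic}},\\
2^d&\text{for Theorems~\ref{T:abelian} and~\ref{T:cyclic}},\\
1&\text{for Theorem~\ref{T:cube}}.
\end{cases}
\]
In particular, any list of $d$ elements has at most $m$ signed products. Put
\[ \mu=\frac{mk^d}{d!\,N}\qquad\text{and}\qquad\theta=\mu\sum_{i=1}^d\left(\frac{d^2}{k}\right)^i. \]
Then $\mu=(1-\varepsilon)\log N$ in Theorems~\ref{T:lower}--\ref{T:cube}, and $\mu=(1+\varepsilon)\log N$ in Theorems~\ref{T:cyclic} and~\ref{T:generic}. By~\eqref{eq:sizes}, both $\theta$ and $\mu\theta$ tend to $0$.

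For $x\in G$, let $H_x$ be the hypergraph whose edges are the $d$-subsets of $G$ having $x$ as a signed product. Each $d$-set is an edge of at most $m$ of these hypergraphs. We consider two events:
\begin{itemize}
\item $B_x$ is the decreasing event that $S$ contains no edge of $H_x$.
\item $D_x$ is the increasing event that $x$ has a degenerate representation, that is, $x=s_1^{\pm1}\cdots s_\ell^{\pm1}$ with $0\leqslant\ell\leqslant d$, where the $s_j$ lie in $S$ and take fewer than $d$ distinct values.
\end{itemize}
Thus $x$ is at distance greater than $d$ from $1$ exactly when $B_x$ occurs and $D_x$ does not.

\begin{lemma}\label{L:count}
For every $x\in G$ and every $d$-set $e\subseteq G$,
\[
\textup{(a)}\ \ p^d|H_x|\leqslant\mu,\qquad
\textup{(b)}\ \sum_{f\in H_x\setminus\{e\}}|e\cap f|\,p^{|f\setminus e|}\leqslant\theta,\qquad
\textup{(c)}\ \ \sum_{y\in G}\Pr(D_y)\leqslant\theta N.
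\]
\end{lemma}

\begin{proof}
All three parts use the inequality
\begin{equation}\label{eq:basic}
\frac{mk^{d-i}}{(d-i)!\,N}\leqslant\mu\left(\frac dk\right)^i\qquad(0\leqslant i\leqslant d).
\end{equation}
Fix a list of $i<d$ distinct elements. Each of our maps takes the value $x$ on exactly $N^{d-i-1}$ of the $d$-tuples that start with this list, since the last entry is determined by the others. So at most $mN^{d-i-1}/(d-i)!$ edges of $H_x$ contain these $i$ elements. Multiplying this number by $p^{d-i}$ gives the left-hand side of~\eqref{eq:basic}. The case $i=0$ is~(a). Summing over the choices of $e\cap f$ bounds the sum in~(b) by $\sum_{i=1}^{d-1}i\binom di\mu(d/k)^i$, which is at most $\theta$ as $i\binom di\leqslant d^i$.

For (c), consider the degenerate representations using exactly $d-i$ distinct elements of $S$, where $1\leqslant i\leqslant d$. The expected number of choices for this set of elements is at most $k^{d-i}/(d-i)!$. Their multiplicities are $d-i$ positive integers with sum at most $d$, for which there are $\binom d{d-i}\leqslant d^i$ choices. After padding with copies of the identity we have a list of $d$ elements, and it has at most $m$ signed products. So by~\eqref{eq:basic},
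\[ \sum_{y\in G}\Pr(D_y)\leqslant\sum_{i=1}^dd^i\,\frac{mk^{d-i}}{(d-i)!}\leqslant\theta N.\qedhere \]
\end{proof}

\section{Proofs of Theorems~\ref{T:lower}, \ref{T:abelian}, and~\ref{T:cube}}

Here $\mu=(1-\varepsilon)\log N$. Let $I=\{x\in G:\Pr(D_x)\leqslant2\theta\}$, so that $|I|\geqslant N/2$ by Lemma~\ref{L:count}(c). Let $X=X(S)$ be the number of $x\in I$ for which $B_x$ occurs. By Harris's inequality, Lemma~\ref{L:count}(a) and~\eqref{eq:sizes},
\begin{equation}\label{eq:mean}
\E X\geqslant\sum_{x\in I}(1-p^d)^{|H_x|}\geqslant\frac N2\exp\left\{-\frac{\mu}{1-p^d}\right\}=N^{\varepsilon-o(1)}.
\end{equation}

We now bound the variance. If adding $g$ to $S$ destroys the event $B_x$, then $g$ completes an edge of $H_x$. Hence
\[ 0\leqslant X(S)-X(S\cup\{g\})\leqslant\sum_{x\in I}\ \sum_{e\in H_x:\,g\in e}\mathbf 1\big[B_x\text{ occurs and }e\setminus\{g\}\subseteq S\big]. \]
Square this and take expectations. The term indexed by $x,y\in I$ and by edges $e\in H_x$, $f\in H_y$ through $g$ is the probability that the decreasing event $B_x\cap B_y$ and the increasing event $(e\cup f)\setminus\{g\}\subseteq S$ both occur. By Harris's inequality it is at most $\Pr(B_x\cap B_y)\,p^{|e\cup f|-1}$. Summing over $g$, the Efron--Stein inequality gives
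\[ \Var X\leqslant\sum_{x,y\in I}\Pr(B_x\cap B_y)\sum_{e\in H_x}\sum_{f\in H_y}|e\cap f|\,p^{|e\cup f|}. \]
By Lemma~\ref{L:count}(a) and~(b), the terms with $e\neq f$ contribute at most
\[ \mu\theta\sum_{x,y\in I}\Pr(B_x\cap B_y)=\mu\theta\,\E X^2. \]
For the terms with $e=f$ we use $\Pr(B_x\cap B_y)\leqslant\Pr(B_x)$. Each $e$ is an edge of at most $m$ of the $H_y$, so these terms contribute at most
\[ \sum_{x\in I}\Pr(B_x)\,|H_x|\,m\,d\,p^d\leqslant dm\mu\,\E X. \]
Therefore
\[ \E X^2-(\E X)^2=\Var X\leqslant\mu\theta\,\E X^2+dm\mu\,\E X. \]
We have $\mu\theta\to0$, and $dm\mu=N^{o(1)}=o(\E X)$ by~\eqref{eq:sizes} and~\eqref{eq:mean}. So $\E X^2\leqslant(1+o(1))(\E X)^2$.

Finally, let $Z\leqslant X$ be the number of $x\in I$ at distance greater than $d$ from $1$. By Harris's inequality, $\E Z=\sum_{x\in I}\Pr(B_x\cap\overline{D_x})\geqslant(1-2\theta)\,\E X$. The Cauchy--Schwarz inequality now gives
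\[ \Pr(Z>0)\geqslant\frac{(\E Z)^2}{\E Z^2}\geqslant(1-2\theta)^2\,\frac{(\E X)^2}{\E X^2}\geqslant1-o(1), \]
which proves the three theorems.\qed

\section{Proof of Theorem~\ref{T:upper}}

We first consider a fixed number of independent generators.

\begin{lemma}\label{L:expose}
Let $n\geqslant d$, let $g_1,\ldots,g_n$ be independent uniformly random elements of $G$, and put $\lambda=\binom nd/N$. The probability that some element of $G$ is not of the form $g_{i_1}\cdots g_{i_d}$ with $i_1<\cdots<i_d$ is at most
\[ \frac{d\lambda^2}{n}+Ne^{1-\lambda}. \]
\end{lemma}

\begin{proof}
For $1\leqslant t\leqslant n$, let $P_t$ be the set of values of the $a_t=\binom{t-1}{d-1}$ products $g_{i_1}\cdots g_{i_{d-1}}$ with $i_1<\cdots<i_{d-1}<t$, and put $\Lambda=\sum_t|P_t|/N$. Two of these products are equal with probability $1/N$, because some index occurs in just one of them. So $\E(a_t-|P_t|)\leqslant a_t^2/N$. Since $\sum_ta_t=\lambda N$ and $a_t\leqslant a_n=d\lambda N/n$, Markov's inequality for the non-negative variable $\lambda-\Lambda$ gives
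\[ \Pr(\Lambda<\lambda-1)\leqslant\E(\lambda-\Lambda)\leqslant\sum_t\frac{a_t^2}{N^2}\leqslant\frac{d\lambda^2}{n}. \]

Now fix $x\in G$ and let
\[ Y=\prod_{t=1}^n e^{|P_t|/N}\,\mathbf 1[x\notin P_tg_t]. \]
Given $g_1,\ldots,g_{t-1}$, the event $x\in P_tg_t$ has probability $q=|P_t|/N$, so the $t$-th factor has conditional expectation $e^q(1-q)\leqslant1$. Hence $\E Y\leqslant1$. If $x$ is not of the required form, then $Y=e^\Lambda$. By Markov's inequality, the probability that this happens and that $\Lambda\geqslant\lambda-1$ is at most $e^{1-\lambda}$. A union bound over $x$ completes the proof.
\end{proof}

To deduce Theorem~\ref{T:upper}, take independent uniform elements $g_1,g_2,\ldots$ of $G$ and an independent binomial variable $s$ with parameters $N$ and $p$. The set $S$ of the first $s$ distinct values in the sequence has the required distribution. Let $n=\lceil k-k^{2/3}\rceil$. By Chebyshev's inequality, $s\geqslant n$ with probability at least $1-k^{-1/3}$, and in that case $g_1,\ldots,g_n\in S$. As $d=o(k^{1/3})$ by~\eqref{eq:sizes}, we have
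\[ \lambda=\frac1N\binom nd\sim\frac{k^d}{d!\,N}=(1+\varepsilon)\log N. \]
By Lemma~\ref{L:expose} and~\eqref{eq:sizes}, the probability that the diameter exceeds $d$ is therefore at most
\[ k^{-1/3}+O\left(\frac{(\log N)^3}{k}\right)+N^{-\varepsilon+o(1)}=o(1). \]
This proves Theorem~\ref{T:upper}.\qed

\section{Proofs of Theorems~\ref{T:cyclic} and~\ref{T:generic}}

Here $\mu=(1+\varepsilon)\log N$, and the task is to bound $|H_x|$ from below. Put $\rho=2/N$ for Theorem~\ref{T:cyclic} and $\rho=(N^{-1/2}+1/M)^{1/2}$ for Theorem~\ref{T:generic}. In both cases $(m+d^2)\rho\to0$, by~\eqref{eq:sizes} and the choice of $M$. In the second case, condition~(b) gives $\kappa\leqslant N^{1/d-1}+1/M\leqslant\rho^2$. So in both cases every element has at most $\rho N$ square roots: in a cyclic group it has at most two, and otherwise we apply Lemma~\ref{L:group}(b).

Fix $x\neq1$ and let $g_1,\ldots,g_{d-1}$ be independent uniform elements of $G$. We consider formal words in which each of the letters $g_1,\ldots,g_{d-1},x$ occurs once, with exponent $\pm1$. Let $U_x$ be the set of those words that obey the following rules.
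\begin{itemize}
\item If $x^2=1$, then the exponent of $x$ is $+1$.
\item For Theorem~\ref{T:cyclic}, the letters occur in the order $g_1,\ldots,g_{d-1},x$.
\item For Theorem~\ref{T:generic}, if $\cl(x)\leqslant M$, then $x$ is the last letter.
\end{itemize}
Write $|U_x|=\alpha_xm$. Then $\alpha_x=1$, except that the first rule, when it applies, contributes a factor $1/2$, and the third a factor $1/d$.

\begin{lemma}\label{L:words}
Two distinct words of $U_x$ have the same value with probability at most $\rho$.
\end{lemma}

\begin{proof}
If the words differ only in the exponent of $x$, then $x\neq x^{-1}$ and their values are never equal. We exclude this case. For Theorem~\ref{T:cyclic}, some $g_i$ then has opposite exponents in the two words. Equality prescribes $g_i^2$ in terms of the other letters, and so has probability at most $\rho$.

For Theorem~\ref{T:generic}, cancel the longest common initial segment and then the longest common final segment. This leaves an equation $v=v'$ between two words on the same letters, which differ at both ends and involve some $g_i$. At most one end of $v$ is the letter $x$. Inverting both sides if necessary, we may write $v=gc$ with $g=g_i^{\pm1}$ for some $i$, and $v'=ag^{\pm1}b$, where $a,b,c$ do not involve $g_i$.

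If $v'=ag^{-1}b$, the equation says $(gcb^{-1})^2=acb^{-1}$. Given the other letters, $gcb^{-1}$ is uniform, so this has probability at most $\rho$.

If $v'=agb$, then $a$ is not the empty word, and the equation says $g^{-1}ag=cb^{-1}$. By Lemma~\ref{L:group}(a), this has probability at most $\E[1/\cl(a)]$. If $a$ involves some $g_j$, then its value is uniform and the expectation is $\kappa\leqslant\rho$. Otherwise $a=x^{\pm1}$, so $x$ and $g_i$ occur in opposite orders in the two original words. The third rule then forces $\cl(x)>M$, and the expectation is at most $1/M\leqslant\rho$.
\end{proof}

Take $u\in U_x$ and let $g_d$ be its value. Solving for $x$ shows that $x$ is a signed product of $g_1,\ldots,g_d$. Any two of these $d$ elements coincide with probability at most $\rho$. Indeed, for $d\geqslant3$ the probability is $1/N$, since some random letter occurs exactly once in the equation. For $d=2$, the equation $g_2=g_1$ says either $x=1$, which is false, or $g_1^2=x^{\pm1}$.

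By Lemma~\ref{L:words}, with probability at least $1-(m+d^2)\rho$ the elements $g_1,\ldots,g_d$ are distinct and no other word of $U_x$ has the value $g_d$. So each $u$ supplies $(1-o(1))N^{d-1}$ ordered edges of $H_x$, and different words supply different ones. Hence
\[ p^d|H_x|\geqslant(1-o(1))\,\frac{p^d|U_x|N^{d-1}}{d!}=(1-o(1))\,\alpha_x\mu. \]
By Lemma~\ref{L:count}(a) and~(b), Janson's inequality applies to $H_x$ with $\Delta\leqslant\mu\theta=o(1)$. Thus, for large $N$,
\[ \Pr(B_x)\leqslant2N^{-\beta\alpha_x},\qquad\text{where }\beta=1+3\varepsilon/4. \]
A cyclic group has at most one involution $x\neq1$, so for Theorem~\ref{T:cyclic} we get
\[ \sum_{x\neq1}\Pr(B_x)\leqslant2\big(N^{1-\beta}+N^{-\beta/2}\big)=o(1). \]
For Theorem~\ref{T:generic}, conditions (a)--(c) and the fact that $N^{1/d}\to\infty$ give
\[ \sum_{x\neq1}\Pr(B_x)\leqslant2\big(N^{1-\beta}+N^{(2+\varepsilon)/4-\beta/2}+N^{(1-\beta)/d}+N^{(1-\beta)/(2d)}\big)=o(1). \]
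In both cases, with high probability no $B_x$ with $x\neq1$ occurs, and then the diameter is at most $d$.\qed

\end{document}
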